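\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ht}{ht}

\title{Deligne--Lusztig duality and hyperbolic buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homological dual of an irreducible admissible representation for complete Kac--Moody groups without affine subdiagrams and for automorphism groups of right-angled buildings. The dual is admissible exactly when the relative Weyl group of the representation is a Poincar\'e duality group, and then it is irreducible and lies in a single degree. For a hyperbolic building this happens for all representations if and only if the boundary of an apartment has the rational cohomology of a sphere. In that case we construct an Aubert--Zelevinsky involution on the whole category of smooth representations, and we describe the Serre functor.
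\end{abstract}

\maketitle

\section{Introduction}

In this note we extend the link between homological and Deligne--Lusztig dualities to two families of hyperbolic and semi-hyperbolic groups, and we decide when it produces an involution on irreducible representations.

For a reductive $p$-adic group, the homological dual $\RHom(M,C_c^\infty(G))$ of an irreducible module is irreducible up to a shift \cite{SS}, \cite{Bez}. Composed with the contragredient, it gives the Aubert--Zelevinsky involution \cite{Au}. Bernstein, Bezrukavnikov and Kazhdan \cite{BBK} derived this from the geometry of the group at infinity, and they suggested looking for such a theory for other hyperbolic and semi-hyperbolic groups. Their argument uses parabolic subgroups with compact quotient and the Bernstein center. We use neither.

Let $G$ be one of the following totally disconnected groups.
\begin{itemize}
\item[(KM)] The complete Kac--Moody group of Mathieu and Rousseau over a finite field, for a generalized Cartan matrix having no indecomposable principal submatrix of affine type.
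\item[(RA)] The group of type-preserving automorphisms of a thick, locally finite, semi-regular right-angled building.
\end{itemize}
Then $G$ has a Tits system with compact open Borel subgroup. Let $(W,S)$ be its Weyl group. The group $G$ acts properly and cocompactly on a CAT(0) space, and it is Gromov hyperbolic when $W$ is \cite{Da2}.

For $J\subset S$ the standard parabolic subgroup $P_J$ is open and has a compact ``unipotent radical'' $U_J$. For a smooth complex $G$-module $M$ let $M_J$ be the cuspidal part of $M^{U_J}$. The category $Sm(G)$ of smooth modules splits into factors $Sm_J(G)$, indexed by conjugacy classes of the subgroups $W_J$, and $M\mapsto M_J$ is exact and faithful on $Sm_J(G)$; see \S\ref{cusp}. The \emph{relative Weyl group} of this factor is
$$\Gamma_J=N_W(W_J)/W_J.$$
The invariants of $M\in Sm_J(G)$ under unipotent radicals form a sheaf on a realization of the building. Smooth cochains of this sheaf, taken modulo those of compact support, form a complex $C^\bu_\infty(M)$ which lives at infinity; see \S\ref{res}. We define the Deligne--Lusztig complex, with $M$ in degree zero, by
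$$DL(M):\qquad 0\to M\to C^0_\infty(M)\to C^1_\infty(M)\to\cdots.$$
Write $H=C_c^\infty(G)$, and let $\check M$ be the contragredient of $M$.

\begin{Thm}\label{main}
Let $M\in Sm_J(G)$ be admissible of finite length. There is a canonical quasi-isomorphism
$$DL(\check M)\cong \RHom_G(M,H).$$
The cohomology of this complex lies in $Sm_J(G)$, and as $P_J$-modules
\begin{equation}\label{formula}
\Ext^i_G(M,H)_J\cong H^i(\Gamma_J,\C[\Gamma_J])\otimes \check M_J,
\end{equation}
where $P_J$ acts trivially on the first factor.
\end{Thm}

For a $p$-adic group the relative Weyl groups are virtually abelian, so the first factor in \eqref{formula} is a line. Here it is either a line or infinite dimensional, and it can occupy several degrees. This gives a necessary and sufficient condition for the dual of $M$ to be admissible (Theorem \ref{criterion}). For hyperbolic groups the outcome is as follows.

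\begin{Thm}\label{hyp}
Suppose that $W$ is Gromov hyperbolic.

a) If the boundary $\partial W$ does not have the rational \v Cech cohomology of a sphere, then the homological dual of the trivial module is not admissible.

b) If it does, there is an exact functor $\Phi:Sm(G)\to Sm(G)$ with $\Phi^2\cong Id$. In particular $\Phi$ is an involution on the set of irreducible smooth representations. For each $J$ there is an integer $d$ with the following property. If $M\in Sm_J(G)$ is admissible of finite length, then so is $\Phi(M)$, and for all $N\in Sm(G)$
$$\RHom_G(M,H)\cong\Phi(\check M)[-d],\qquad \Ext^i_G(M,N)^*\cong \Ext_G^{d-i}(N,\Phi(M)).$$
\end{Thm}

Part (b) applies when $W$ is a cocompact reflection group of a real hyperbolic space. This includes Kac--Moody groups of compact hyperbolic type and automorphism groups of Bourdon's buildings. No condition is imposed on the depth of the representations or on the thickness of the building.

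Theorem \ref{main} is proved in section \ref{geom} from five properties of the groups $U_J$. The argument runs as follows. A compact open subgroup of $P_J$ and a distant conjugate of it have a product which, modulo $U_J$, contains the radical of a smaller parabolic subgroup. This fails for $p$-adic groups, and it makes the cuspidal parts into exact functors which together detect every module. The cuspidal part of a complex on the building is then computed in one apartment, on the fixed set of a parabolic subgroup of $W$. This set is contractible, which yields a projective resolution. Its cohomology with compact support is that of $\Gamma_J$ with coefficients in the group ring, which yields \eqref{formula}.

Section \ref{alg} contains the algebraic consequences, including Theorem \ref{hyp}. The five properties are checked for (KM) and (RA) in section \ref{ex}.

The complexes we use are those of Schneider and Stuhler \cite{SS}, and the reduction to a fixed set in an apartment follows the idea of Deligne and Lusztig \cite{DL}. For affine Hecke algebras see \cite{Kato}, \cite{OS}. Hristova and Rumynin \cite{HR} began the study of such resolutions and of homological duality for Kac--Moody groups, and proposed conjectures on both. For the trivial module, $\Ext^\bu_G(M,H)$ is the compactly supported cohomology of the building, which was computed in \cite{DDJMO}. Our treatment of cuspidal modules is related to the work of Ol'shanskii \cite{Ol} on trees and of Semal \cite{Se} on right-angled buildings.

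We do not treat arbitrary hyperbolic groups, nor Kac--Moody groups with affine subdiagrams. We also do not address whether $\Phi$ preserves unitarity.

\section{Proof of Theorem \ref{main}}\label{geom}

\subsection{Notation}\label{nota}
Let $(W,S)$ be a Coxeter system with $S$ finite. A subset $J\subset S$ is \emph{spherical} if $W_J$ is finite. The \emph{essential part} of $J$ is the union of its non-spherical connected components. We write $J^\perp$ for the set of elements of $S\setminus J$ which commute with all of $J$.

Let $G$ be a totally disconnected locally compact group with a Tits system $(B,N)$ of type $(W,S)$, where $B$ is compact and open. Let $X=G/B$ be the set of chambers of the building and $\A\cong W$ the standard apartment. The residues of type $J$ are the translates of $R_J=P_J/B$, and $P_R$ denotes the stabilizer of a residue $R$. It is generated by the stabilizers of the chambers of $R$, so it is unimodular.

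We use the standard properties of the projections $\pr_R$ \cite[Chapter 5]{AB}. Two residues are \emph{parallel} if each projects onto the other. The residues $\pr_RQ$ and $\pr_QR$ are always parallel. Any two residues can be moved by one element of $G$ so that both meet $\A$. If $R$ meets $\A$, let $W_R\subset W$ be the stabilizer of $R\cap\A$. If $Q$ meets $\A$ too, then so does $\pr_RQ$, and its stabilizer is $W_R\cap W_Q$. Thus $\pr_RQ=R$ if and only if $W_R\subset W_Q$. Two distinct parallel residues are \emph{adjacent} if they have corank one in a common residue.

Suppose we are given closed subgroups $U_J\subset B$, with $U_J$ normal in $P_J$, such that $U_S=1$ and $U_J\subset U_I$ for $I\subset J$. By conjugation we get a compact group $U_R$ for every residue $R$. We write $e_K$ for the Haar probability measure of a compact subgroup $K$, and $e_R=e_{U_R}$. In sections \ref{geom} and \ref{alg} we assume only the following.

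\begin{itemize}
\item[(U1)] $B=(B\cap N)U_\emptyset$.
\item[(U2)] $(U_Q\cap P_R)U_R=U_{\pr_RQ}$ for all residues $R,Q$.
\item[(U3)] If $R,R'$ are adjacent, then $e_{R'}:M^{U_R}\to M^{U_{R'}}$ is bijective for every smooth $G$-module $M$.
\item[(U4)] Let $K\subset P_J$ be a compact open subgroup. For all $g$ outside a compact subset of $P_J$, the set $K\cdot gKg^{-1}\cdot U_J$ contains $U_R$ for some residue $R\subsetneq R_J$.
\item[(U5)] For every $J$ and every open subgroup $K\subset G$ there is an open subgroup $K'\subset P_J$ such that each group $(gKg^{-1}\cap P_J)U_J$, $g\in G$, contains a $P_J$-conjugate of $K'$.
\end{itemize}

\subsection{Parallel residues}

\begin{Lem}\label{chain}
a) Let $R,R'$ be adjacent inside a residue $Z$. The node in the type of $Z$ which is missing from that of $R$ lies in a spherical component. If $R,R'$ meet $\A$, the only residues $Q\subset Z$ which meet $\A$ and satisfy $W_Q\supset W_R$ are $R$, $R'$ and $Z$. The type of $R'$ is determined by those of $R$ and $Z$.

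b) Let $R\ne R'$ be parallel. There is a residue $Z\supset R'$ such that $R''=\pr_ZR$ is adjacent to $R'$ inside $Z$, parallel to $R$, and closer to $R$ than $R'$ is.

c) The types of two parallel residues have the same essential part $E$, and the two residues lie in one residue of type $E\cup E^\perp$.
\end{Lem}

\begin{proof}
The first statement of (a) is due to Deodhar \cite[\S\S4--5]{De}. The others hold because a parabolic subgroup of corank one in a finite reflection group fixes exactly a line.

For (b), take a chamber $c\in R'$, and let $s$ be the type of the first step of a minimal gallery from $c$ to $\pr_Rc$. This step leaves $R'$. Let $Z\supset R'$ be obtained by adding $s$ to the type of $R'$. Then $Z$ is closer to $R$ than $R'$ is, and in a common apartment $W_{R''}=W_Z\cap W_R=W_R$. Part (c) follows from (a) and (b) by induction on the distance.
\end{proof}

\begin{Lem}\label{mackey}
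a) $e_Re_Q=e_{\pr_RQ}\,e_Q=e_R\,e_{\pr_QR}$.

b) If $R,R'$ are parallel, then $e_{R'}:M^{U_R}\to M^{U_{R'}}$ is a composition of such maps for adjacent pairs. In particular it is bijective.

c) If $\pr_RQ=R$, then $P_R=U_R(P_R\cap P_Q)$.
\end{Lem}

\begin{proof}
We have $e_Re_Q=e_Re_{U_Q\cap P_R}e_Q$, so (U2) gives the first equality in (a). The second is symmetric.

In the notation of Lemma \ref{chain}(b), $e_{R'}e_R=e_{R'}e_Ze_R=e_{R'}e_{R''}e_R$. Induction and (U3) give (b).

For (c), let $c\in R$ be a chamber and choose $c'\in Q$ with $\pr_Rc'=c$. By (U2), $U_c\subset (P_{c'}\cap P_R)U_R$. By (U1), $P_c=TU_c$ for a group $T$ fixing an apartment through $c$ and $c'$. Hence the group $(P_Q\cap P_R)U_R$ contains $P_c$ for every $c\in R$.
\end{proof}

\subsection{Cuspidal parts}\label{cusp}
A smooth module over $P_R/U_R$ is \emph{cuspidal} if it is killed by $e_Q$ for all residues $Q\subsetneq R$.

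\begin{Prop}\label{split}
Every smooth $P_R$-module $V$ has a functorial decomposition
$$V^{U_R}=V_R\oplus\sum_{Q\subsetneq R}V^{U_Q}$$
with $V_R$ cuspidal. Cuspidal modules are semisimple, and the irreducible ones are admissible and have compactly supported matrix coefficients.
\end{Prop}

\begin{proof}
Let $\mathcal H$ be the Hecke algebra of $L=P_R/U_R$. Let $I$ be the sum of the ideals $\mathcal He_Q\mathcal H$ for $Q\subsetneq R$, and let $I^\perp\subset\mathcal H$ be its orthogonal complement for the $L^2$ product. Both are two-sided $*$-ideals.

Let $K\subset L$ be a compact open subgroup. By (U4), for $g$ outside a compact set there is $Q\subsetneq R$ with $e_Ke_{gKg^{-1}}=e_Ke_Qe_{gKg^{-1}}$, so $e_Kge_K\in I$. Thus $e_KIe_K$ contains the characteristic functions of all but finitely many double cosets. It follows that
$$e_K\mathcal He_K=e_KIe_K\oplus e_KI^\perp e_K,$$
and that the second summand is a finite dimensional $C^*$-algebra. Hence $\mathcal H=I\oplus I^\perp$, and we put $V_R=I^\perp V^{U_R}$. The cuspidal modules are the nondegenerate $I^\perp$-modules. They are semisimple with admissible constituents, since the algebras $e_KI^\perp e_K$ are finite dimensional and semisimple. Finally, $e_Kge_K$ acts on them by zero for $g$ outside a compact set.
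\end{proof}

Let $\eps_R:V\to V_R$ be the resulting projector, and put $M_J=M_{R_J}$. The functor $V\mapsto V_R$ is exact. Starting from $R=X$ and descending, we get for every smooth $G$-module
\begin{equation}\label{sum}
M=\sum_R M_R .
\end{equation}
So a complex of smooth $G$-modules is exact if all its cuspidal parts are.

\begin{Lem}\label{orth}
If $\pr_RQ\ne R$, then $\eps_Re_Q=0$ and $e_Q\eps_R=0$. In particular $\eps_{R'}M_R=0$ unless $R,R'$ are parallel. If they are parallel, then $e_{R'}$ maps $M_R$ isomorphically onto $M_{R'}$.
\end{Lem}

\begin{proof}
The first two statements follow from Lemma \ref{mackey}(a). Let $R,R'$ be parallel. A proper residue of one of them projects to a proper residue of the other. So the bijection of Lemma \ref{mackey}(b) respects both summands in Proposition \ref{split}.
\end{proof}

Call $J$ and $J'$ \emph{associate} if $W_J$ and $W_{J'}$ are conjugate, that is, if there are parallel residues of these types. Let $Sm_J(G)$ consist of the modules with $M_{J'}=0$ for all $J'$ not associate to $J$. By \eqref{sum} and Lemma \ref{orth}, $Sm(G)$ is the product of these categories over the association classes, and $M\mapsto M_J$ is faithful on $Sm_J(G)$. The contragredient commutes with taking $U_R$-invariants and cuspidal parts, so it preserves $Sm_J(G)$. Let $Adm_J(G)\subset Sm_J(G)$ consist of the admissible modules of finite length.

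\begin{Lem}\label{adm}
A module $M\in Sm_J(G)$ lies in $Adm_J(G)$ if and only if the $P_J$-module $M_J$ has finite length.
\end{Lem}

\begin{proof}
Let $M\in Adm_J(G)$ be generated by $M^K$. Then $M_J=\sum_g\eps_{R_J}gM^K$, and the term indexed by $g$ is fixed by $(gKg^{-1}\cap P_J)U_J$. By (U5), $M_J$ is generated by the finite dimensional space $M_J^{K'}$. Being semisimple, it has finite length.

Conversely, let $M_J$ have finite length. Then $M$ has finite length, by exactness and faithfulness. Each $M_R$ is an admissible $P_R$-module, because the isomorphism in Lemma \ref{orth} commutes with the open subgroup $P_R\cap P_{R'}$. Given a compact open $K$, use \eqref{sum} to write the generator of $\C[G/K]$ as a finite sum of vectors $v_i\in\C[G/K]_{R_i}$. Let $K_i\subset P_{R_i}$ be an open subgroup fixing $v_i$. Then $M^K=\Hom_G(\C[G/K],M)$ embeds in the finite dimensional space $\bigoplus_iM_{R_i}^{K_i}$.
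\end{proof}

\begin{Rem}
Every finite dimensional simple module over the Hecke algebra $e_BHe_B$ has the form $M^B$ for an irreducible $M$. The Bruhat decomposition and (U1) give $M_\emptyset=M^B$, so $M$ is admissible.
\end{Rem}

\subsection{The resolution}\label{res}
Fix $J\subset S$, and let $E$ be its essential part. Let $\X$ be the simplicial complex of chains $\tau=(Q_0\subsetneq\dots\subsetneq Q_k)$ of residues whose types have essential part $E$. For $E=\emptyset$ this is the Davis realization of the building. Put $Q(\tau)=Q_0$. The stabilizer of $\tau$ is $P_{Q(\tau)}$, and $G$ has finitely many orbits on simplices. Each $Q_i$ is the product of a building of type $E$ and a finite building, so $\X$ is locally finite.

For a smooth $G$-module $M$ set
$$C_k(M)=C_c^k(M)=\bigoplus_{\dim\tau=k}M^{U_{Q(\tau)}},\qquad
C^k(M)=\Big(\prod_{\dim\tau=k}M^{U_{Q(\tau)}}\Big)^{sm},$$
where $sm$ denotes smooth vectors. If $\sigma$ is a face of $\tau$, then $M^{U_{Q(\tau)}}\subset M^{U_{Q(\sigma)}}$. These inclusions define the differential of $C_\bu(M)$. The projections $e_{Q(\tau)}$ in the opposite direction define those of $C^\bu_c(M)$ and $C^\bu(M)$. There are augmentations $C_0(M)\to M\to C^0(M)$. We put $C^\bu_\infty(M)=C^\bu(M)/C^\bu_c(M)$.

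Let $R$ be any residue meeting $\A$. Let $\Sigma_R\subset\X$ be the subcomplex of chains of residues $Q$ which meet $\A$ and satisfy $W_Q\supset W_R$. It depends only on $W_R$.

\begin{Prop}\label{flat}
There are natural isomorphisms of complexes of $P_R$-modules
$$C_\bu(M)_R\cong C_\bu(\Sigma_R)\otimes M_R,\qquad C_c^\bu(M)_R\cong C_c^\bu(\Sigma_R)\otimes M_R .$$
The first is compatible with the augmentations.
\end{Prop}

\begin{proof}
Let $Y\subset\X$ be the $P_R$-stable subcomplex of the simplices with $\pr_RQ(\tau)=R$. The summand of $C_k(M)$ indexed by $\tau$ is fixed by $U_{Q(\tau)}$. If $\tau\notin Y$, it is therefore killed by $\eps_R$ (Lemma \ref{orth}). So we may replace $\X$ by $Y$ in both complexes.

Let $c\in R\cap\A$ be a chamber. By the Bruhat decomposition, each $P_c$-orbit of simplices contains exactly one simplex whose residues meet $\A$. We have $U_R\subset P_c\subset P_R$, and by Lemma \ref{mackey}(c) these three groups have the same orbits on $Y$. We get a $P_R$-invariant simplicial retraction $\pi:Y\to\Sigma_R$ whose fibers are the $U_R$-orbits. These fibers are finite. Define
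$$a(\tau,m)=\pi(\tau)\otimes e_Rm\qquad(\tau\in Y,\ m\in M^{U_{Q(\tau)}}),$$
and for $f\in C_c^\bu(\Sigma_R)\otimes M^{U_R}$ define
\begin{equation}\label{b}
(bf)(\tau)=e_{Q(\tau)}f(\pi\tau)\qquad(\tau\in Y).
\end{equation}
Both are $P_R$-equivariant maps of complexes.

Let $\tau\in\Sigma_R$ and $Q=Q(\tau)$. The orbit of $\tau$ contributes to the $U_R$-invariants of either complex the space $(M^{U_Q})^{U_R\cap P_Q}$. By (U2) this is $M^{U_{R'}}$, where $R'=\pr_QR$ is parallel to $R$. On this contribution $a$ is a nonzero multiple of $e_R:M^{U_{R'}}\to M^{U_R}$, and $b$ is $e_{R'}:M^{U_R}\to M^{U_{R'}}$. Both are bijective by Lemma \ref{mackey}(b). Thus $a$ and $b$ are isomorphisms on $U_R$-invariants, hence on cuspidal parts.
\end{proof}

\begin{Lem}\label{contr}
Let $R=R_J$ and $F=J\setminus E$. Then $\Sigma_R$ is the fixed set of the finite group $W_F$ in the Davis complex of $W_{E^\perp}$. It is contractible, and $\Gamma_J$ acts on it properly and cocompactly. In particular $H^i_c(\Sigma_R)=H^i(\Gamma_J,\C[\Gamma_J])$.
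\end{Lem}

\begin{proof}
A vertex $Q$ of $\Sigma_R$ contains the residue $\pr_QR$, which is parallel to $R$. By Lemma \ref{chain}(c), $Q\cap\A\subset W_E\times W_{E^\perp}$. So $Q\cap\A=W_E\times wW_I$, where $w\in W_{E^\perp}$, the set $I\subset E^\perp$ is spherical, and the coset $wW_I$ is stable under $W_F$. This gives the first statement. The same lemma shows that $\Gamma_J=N_{W_{E^\perp}}(W_F)/W_F$.

The Davis complex is CAT(0), and $W_{E^\perp}$ acts on it properly and cocompactly \cite[Chapter 12]{Da2}. Hence the fixed set of a finite subgroup is nonempty and convex, and its normalizer acts cocompactly on it.
\end{proof}

\begin{Cor}\label{resol}
For $M\in Sm_J(G)$ the complex $C_\bu(M)$ is a resolution of $M$. If $M\in Adm_J(G)$, its terms are finitely generated and projective.
\end{Cor}

\begin{proof}
We check exactness on cuspidal parts, using Proposition \ref{flat}. If $M_R=0$ there is nothing to prove. Otherwise the type of $R$ is associate to $J$, so it has essential part $E$, and $\Sigma_R$ is contractible.

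Let $M\in Adm_J(G)$, and let $Q$ be a vertex of $\X$. By Proposition \ref{split}, $M^{U_Q}=\sum_{R\subset Q}M_R$. Only residues $R$ whose type has essential part $E$ contribute. There are finitely many of them, and each $P_R$ has finite index in $P_Q$. By Lemma \ref{adm} and Proposition \ref{split}, $M^{U_Q}$ is a finitely generated $P_Q$-module with compactly supported matrix coefficients. Such a module over a $\sigma$-compact unimodular group is projective \cite[\S2]{BZ}. Compact induction from an open subgroup preserves finitely generated projective modules.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
For a smooth module $C$, the space $\Hom_G(C,H)$ consists of the functionals $\xi$ on $C$ such that $g\mapsto\xi(gv)$ has compact support for every $v\in C$. Take $C=C_k(M)$ and apply this condition to a finite set of generators. We see that $\xi$ is smooth and vanishes on all but finitely many summands. Conversely, every such $\xi$ satisfies the condition, since the modules $M^{U_Q}$ have compactly supported matrix coefficients. By Corollary \ref{resol},
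\begin{equation}\label{dual}
\RHom_G(M,H)=\Hom_G(C_\bu(M),H)=C_c^\bu(\check M).
\end{equation}
Proposition \ref{flat} and Lemma \ref{contr} now show that the cohomology lies in $Sm_J(G)$ and satisfies \eqref{formula}.

The complex $C^\bu(\check M)$ is contragredient to $C_\bu(M)$, so it is a resolution of $\check M$. The exact sequence $0\to C_c^\bu\to C^\bu\to C^\bu_\infty\to0$ then identifies $C_c^\bu(\check M)$ with $DL(\check M)$ in the derived category.
\end{proof}

\section{Algebraic consequences}\label{alg}

\subsection{Poincar\'e duality groups}
Let $\Gamma$ be a discrete group acting properly and cocompactly on a contractible simplicial complex. We call $\Gamma$ a \emph{Poincar\'e duality group} of dimension $d$ if $H^\bu(\Gamma,\C[\Gamma])$ is one dimensional and lies in degree $d$. Finite groups have dimension zero. The next lemma goes back to Farrell \cite{Fa}.

\begin{Lem}\label{farrell}
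If $H^\bu=H^\bu(\Gamma,\C[\Gamma])$ is finite dimensional, then $\Gamma$ is a Poincar\'e duality group.
\end{Lem}

\begin{proof}
The trivial module has a finite resolution by finitely generated projectives. Biduality gives a spectral sequence converging to $\C$ in degree zero, with terms
$$\Ext^p_\Gamma(H^q,\C[\Gamma])\cong (H^q)^*\otimes H^p$$
in degree $p-q$. The term with $p$ maximal and $q$ minimal survives. Hence $H^\bu$ lies in one degree and has dimension one.
\end{proof}

The retraction in the next proof is modeled on \cite{Da1}.

\begin{Lem}\label{hered}
Let $J$ have essential part $E$. If $W_{E^\perp}$ is a Poincar\'e duality group, then so is $\Gamma_J$, and $\Gamma_J$ acts on the line $H_c^\bu(\Sigma_{R_J})$ by signs.
\end{Lem}

\begin{proof}
Let $\Sigma$ be the Davis complex of $W_{E^\perp}$, and put $F=J\setminus E$. Let $C\subset\Sigma$ be the closed fundamental domain for $W_F$ bounded by the walls of the $s\in F$. For $I\subset F$ let $C(I)$ be the complement in $C$ of the walls of the $s\in I$.

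The set $W_{F\setminus I}\,C(I)$ is open in $\Sigma$. Pulling back to it and extending by zero gives a map $C_c^\bu(C(I))\to C_c^\bu(\Sigma)$. Since $W_I\cap W_{F\setminus I}=1$, this map has the left inverse
$$f\mapsto\sum_{w\in W_I}(-1)^{\ell(w)}(w^*f)|_C .$$
So $H_c^\bu(C(I))$ is a direct summand of the line $H_c^\bu(\Sigma)$. The open sets $C(\{s\})$ cover $C\setminus\Sigma^{W_F}$, and their intersections are the $C(I)$. We get an exact sequence
$$\cdots\to\bigoplus_{|I|=2}C^\bu_c(C(I))\to\bigoplus_{|I|=1}C_c^\bu(C(I))\to C_c^\bu(C)\to C_c^\bu(\Sigma^{W_F})\to0 .$$
Thus $H^\bu_c(\Sigma^{W_F})$ is finite dimensional, and Lemmas \ref{contr} and \ref{farrell} apply.

The stabilizer of $C$ in the normalizer of $W_F$ maps isomorphically onto $\Gamma_J$. The group $W_{E^\perp}$ is generated by involutions, so it acts on $H_c^\bu(\Sigma)$ by signs. Hence a subgroup of finite index in the stabilizer centralizes $F$ and acts trivially on $H_c^\bu(\Sigma)$. It commutes with all the maps above, so it acts trivially on the line $H_c^\bu(\Sigma^{W_F})$. This line is defined over $\mathbb Q$, and a rational character of finite order takes values $\pm1$.
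\end{proof}

\subsection{Admissibility of the dual}

\begin{Thm}\label{criterion}
a) Let $M\in Adm_J(G)$ be nonzero. Then $\RHom_G(M,H)$ has admissible cohomology if and only if $\Gamma_J$ is a Poincar\'e duality group.

b) Suppose that $\Gamma_J$ is a Poincar\'e duality group of dimension $d$. Then $\Ext^i_G(-,H)$ vanishes on $Adm_J(G)$ for $i\neq d$. The functor $D=\Ext_G^d(-,H)$ is an exact contravariant involution of $Adm_J(G)$. In particular it preserves irreducibility.
\end{Thm}

\begin{proof}
If the cohomology is admissible, so is its cuspidal part. Since $\check M_J\ne0$, formula \eqref{formula} shows that $H^\bu(\Gamma_J,\C[\Gamma_J])$ is finite dimensional, and Lemma \ref{farrell} applies.

Under the hypothesis of (b), Theorem \ref{main} gives the vanishing, and also $D(M)_J\cong\check M_J$. So $D$ is exact, and $D(M)\in Adm_J(G)$ by Lemma \ref{adm}. This also completes (a). Biduality for the resolution in Corollary \ref{resol} gives $D^2\cong Id$.
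\end{proof}

\begin{Rem}
Let $W$ be the free product of the right-angled pentagon group and $\mathbb Z/2$. It is hyperbolic, and $H^i(W,\C[W])\ne0$ for $i=1,2$. So the dual of the trivial module has cohomology in two degrees.
\end{Rem}

\subsection{The Aubert--Zelevinsky involution}
We now pass to all smooth modules. Assume that $W_{E^\perp}$ is a Poincar\'e duality group, and let $d$ be the dimension of $\Gamma_J$. For $M\in Sm_J(G)$ put
$$\Phi(M)=H^d(C_c^\bu(M)).$$
By Proposition \ref{flat} the other cohomology groups vanish, and $\Phi$ is an exact endofunctor of $Sm_J(G)$. By \eqref{dual}, $\Phi(\check M)=D(M)$ for $M\in Adm_J(G)$.

\begin{Thm}\label{invol}
There is an isomorphism of functors $\Phi^2\cong Id$ on $Sm_J(G)$.
\end{Thm}

Let $R$ be a residue which meets $\A$ and has type associate to $J$. The map \eqref{b} gives $\Phi(M)_R=o_R\otimes M_R$, where the line $o_R=H_c^d(\Sigma_R)$ depends only on $W_R$. Let $R'$ meet $\A$ and be adjacent to $R$ inside $Z$. By Lemma \ref{orth} we have isomorphisms
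$$T=e_{R'}:M_R\to M_{R'},\qquad T'=e_R:M_{R'}\to M_R .$$
By (U2), $U_{R'}\cap P_R\subset U_R$. Put $\kappa=[U_{R'}:U_{R'}\cap P_R]^{-1}$.

\begin{Lem}\label{IM}
The corresponding pair of maps for $\Phi(M)$ is the tensor product of the identity of $o_R=o_{R'}$ with either $(T,T')$ or $(\kappa T'^{-1},\kappa T^{-1})$. Which case occurs does not depend on $M$.
\end{Lem}

The second case has the form of the Iwahori--Matsumoto involution; compare \cite{Kato}.

\begin{proof}
Let $f\in C_c^\bu(\Sigma_R)\otimes M_R$. The corresponding element $\varphi\in C_c^\bu(M)_R$ is given by \eqref{b} on $Y$ and vanishes elsewhere. Let $f'\in C_c^\bu(\Sigma_R)\otimes M_{R'}$ correspond to $e_{R'}\varphi$. For $\tau\in\Sigma_R$ and $Q=Q(\tau)$ this means
\begin{equation}\label{int}
e_Qf'(\tau)=\int_{U_{R'}}u\,\varphi(u^{-1}\tau)\,du .
\end{equation}
Recall that $e_Q$ is injective on $M_R$ and on $M_{R'}$. By Lemma \ref{chain}(a), $\pr_ZQ$ is $R$, $R'$ or $Z$. Let $\Sigma^+\subset\Sigma_R$ be the open set formed by the simplices with $\pr_ZQ=R$.

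Suppose $\tau\notin\Sigma^+$. Then $U_{R'}=U_Z(U_{R'}\cap P_Q)$. This follows from (U2) if $\pr_ZQ=R'$, and from Lemma \ref{mackey}(c) if $\pr_ZQ=Z$. As $U_Z\subset U_R$, we have $\pi(u^{-1}\tau)=\tau$ for all $u$ in \eqref{int}. The integrand is then $e_Q\,uf(\tau)$, and so $f'(\tau)=Tf(\tau)$.

Suppose that $\tau\in\Sigma^+$ and that $f$ is supported on $\Sigma^+$. Then $\varphi$ is supported on simplices $\sigma$ with $\pr_ZQ(\sigma)=R$. Only $u\in U_{R'}\cap P_R$ contribute to \eqref{int}, and they fix $\varphi$. Thus $e_Qf'(\tau)=\kappa\, e_Qf(\tau)$. Since $e_Qe_Z=e_Qe_R$, the left side equals $e_QT'f'(\tau)$. So $f'(\tau)=\kappa T'^{-1}f(\tau)$.

The line $o_R$ either comes from $H^d_c(\Sigma^+)$ or injects into $H_c^d(\Sigma_R\setminus\Sigma^+)$. Accordingly, $\Phi$ replaces $T$ by $\kappa T'^{-1}$ or by $T$. The same holds with $R$ and $R'$ interchanged, and it remains to match the two alternatives.

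If $R$ and $R'$ have the same type, an element of $W_Z$ interchanges them. The alternative and the constant $\kappa$ are then the same in both directions.

Suppose that the types differ. For $u\in U_{R'}$, Lemma \ref{chain}(a) shows that $uR\subset Z$ is parallel to $R$ only if $uR=R$. By Lemma \ref{orth}, for $m\in M_R$,
$$T'Tm=\int_{U_{R'}}\eps_R\,um\,du=\kappa m .$$
So $\kappa T'^{-1}=T$, and $T$ is unchanged under either alternative. By symmetry, so is $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invol}]
By Lemma \ref{hered} we can choose generators of the lines $o_R^{\otimes2}$ which depend only on $W_R$ and are permuted by $W$. They give natural isomorphisms $\theta_R:\Phi^2(M)_R\to M_R$. These are $P_R$-equivariant and compatible with the action of $N$. So they extend to a $G$-equivariant family indexed by all residues of type associate to $J$.

Each substitution in Lemma \ref{IM} has square one. Hence $\theta_{R'}\eps_{R'}=\eps_{R'}\theta_R$ on $\Phi^2(M)_R$ for adjacent $R,R'$. Lemma \ref{mackey}(b) extends this to parallel pairs, and for other pairs both sides vanish.

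The vectors killed by all $\eps_{R'}$ form a submodule, which is zero by \eqref{sum}. Therefore a finite sum $\sum_Rv_R$ with $v_R\in\Phi^2(M)_R$ vanishes if and only if $\sum_R\theta_Rv_R$ does. By \eqref{sum}, the $\theta_R$ assemble into a natural isomorphism $\Phi^2(M)\to M$.
\end{proof}

\begin{Rem}
Hyperbolicity was not used here. If $W$ is any Poincar\'e duality group, Theorem \ref{invol} applies to every spherical $J$. An example is the right-angled Coxeter group of a flag triangulation of a sphere of any dimension.
\end{Rem}

\subsection{The Serre functor}

\begin{Cor}\label{serre}
Assume that $W_{E^\perp}$ is a Poincar\'e duality group. For $M\in Adm_J(G)$ and $N\in Sm(G)$ there is a natural isomorphism
$$\Ext_G^i(M,N)^*\cong\Ext_G^{d-i}(N,\Phi(M)).$$
\end{Cor}

\begin{proof}
Let $P$ be finitely generated and projective. Then $\Hom_G(P,N)=\Hom_G(P,H)\otimes_HN$. The linear dual of this space is the space of $G$-maps from $N$ to the contragredient of $\Hom_G(P,H)$, which is an injective module. Applying this to $C_\bu(M)$ gives the formula with the contragredient $M'$ of $D(M)$ in place of $\Phi(M)$. Now $\Phi(M')=D^2(M)\cong M$, so $M'\cong\Phi(M)$ by Theorem \ref{invol}.
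\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
By \cite{BM}, $H^i(W,\C[W])$ is the reduced \v Cech cohomology of $\partial W$ in degree $i-1$. So the condition on $\partial W$ says that $W$ is a Poincar\'e duality group. The trivial module lies in $Adm_\emptyset(G)$ and $\Gamma_\emptyset=W$, so (a) follows from Theorem \ref{criterion}(a).

A hyperbolic group contains no product of two infinite Coxeter groups. Thus $W_{E^\perp}$ is finite for every nonempty essential part $E$, and it equals $W$ for $E=\emptyset$. In case (b) all these groups are Poincar\'e duality groups. We apply Theorems \ref{criterion} and \ref{invol} and Corollary \ref{serre} to each factor of $Sm(G)$.
\end{proof}

\section{The two families of groups}\label{ex}

It remains to define the groups $U_J$ and to check (U1)--(U5).

\subsection{Kac--Moody groups}
Let $\Delta$ be the set of all roots, real and imaginary, with simple roots $\alpha_s$. Let $\Delta_J$ consist of the roots supported on $J$. Call $\Psi\subset\Delta$ \emph{closed} if it lies in a $W$-translate of $\Delta^+$ and is the intersection of $\Delta$ with an additive semigroup. We use the following facts from \cite[\S3]{Ro}; see also \cite[Chapter 8]{Ma}.

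To a closed set $\Psi$ is attached a compact subgroup $U_\Psi$, and $wU_\Psi w^{-1}=U_{w\Psi}$. We have $B=(B\cap N)U$ with $U=U_{\Delta^+}$, which is (U1). Each element of $U$ is uniquely an infinite product, ordered by height, with coordinates in $\mathbb F_q$ indexed by bases of the root spaces. For $\Psi\subset\Delta^+$ the group $U_\Psi$ is defined by the vanishing of the coordinates outside $\Psi$. The groups $U_{(r)}$ attached to the roots of height $>r$ are normal in $B$ and form a basis of neighborhoods of $1$.

Counting elements modulo $U_{(r)}$ and passing to the limit gives
\begin{equation}\label{prod}
U_{\Psi'\cup\Psi''}=U_{\Psi'}U_{\Psi''}
\end{equation}
whenever all three sets are closed. Also $U\cap wBw^{-1}=U_{\Delta^+\cap w\Delta^+}$, since the left side contains the right side and both have index $q^{\ell(w)}$ in $U$.

A residue $R$ meeting $\A$ corresponds to a facet of the Tits cone. For a point $x$ of this facet put $\Psi_R=\{\alpha:\alpha(x)>0\}$ and $U_R=U_{\Psi_R}$. This group is normal in $P_R$.

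\smallskip\noindent\emph{Property (U2).}
We may assume that $R,Q$ meet $\A$ and correspond to points $x,y$. Then $\pr_RQ$ corresponds to $x+\epsilon y$ for small $\epsilon>0$, so
$$\Psi_{\pr_RQ}=\Psi_R\cup\{\alpha\in\Psi_Q:\alpha(x)=0\}.$$
Take a chamber $c\in Q\cap\A$, and put $c'=\pr_Rc$. An element of $U_Q\cap P_R$ fixes $c$, hence also $c'$. So $U_Q\cap P_R=U_Q\cap P_{c'}=U_{\Psi_Q\cap\Psi_{c'}}$. The displayed formula, applied to $Q$ and to $c$, gives $(\Psi_Q\cap\Psi_{c'})\cup\Psi_R=\Psi_{\pr_RQ}$. Now use \eqref{prod}.

\smallskip\noindent\emph{Property (U3).}
Let $R,R'$ be adjacent inside $Z$, and let $L$ be the finite reductive subgroup attached to the spherical component in Lemma \ref{chain}(a). Then $U_R=VU_Z$ and $U_{R'}=V'U_Z$, where $V,V'$ are the unipotent radicals of two opposite parabolic subgroups of $L$. By a theorem of Howlett and Lehrer \cite{HL}, $e_{V'}$ maps the $V$-invariants of any complex $L$-module bijectively onto its $V'$-invariants. We apply this to $M^{U_Z}$.

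\smallskip\noindent\emph{Property (U4).}
We may take $K=U_{(r)}$, and by the Bruhat decomposition we may take $g=w\in W_J$. Let $y$ be the height functional and $z=wy$. The Tits cone of $W_J$ is convex, so there is $v\in W_J$ such that $x=v^{-1}(y+z)$ satisfies $\alpha_s(x)\ge0$ for all $s\in J$.

Suppose that $\alpha_s(x)>2r$ for some $s\in J$, and put $R=vR_{J\setminus\{s\}}$. Every $\alpha\in\Psi_R\cap\Delta_J$ has $\alpha(y+z)>2r$, so $\alpha(y)>r$ or $\alpha(z)>r$. By \eqref{prod},
$$U_R=U_{\Psi_R\cap\Delta_J}U_J\subset K\cdot wKw^{-1}\cdot U_J.$$

Otherwise $\alpha_s(x)\le2r$ for all $s\in J$. Let $I$ be a non-spherical component of $J$. By assumption it is of indefinite type. So there is a combination $\beta$ of the $\alpha_s$, $s\in I$, with positive integer coefficients, such that $\langle\beta,\alpha_s^\vee\rangle<0$ for all $s\in I$ \cite[Theorem 4.3]{Kac}. Induction on the length gives $\Ht(u\beta)\ge\ell(u_I)$ for $u\in W_J$, where $u_I$ is the component of $u$ in $W_I$. Hence
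$$\ell(w_I)\le\Ht(v\beta)+\Ht(w^{-1}v\beta)=\beta(x)\le2r\Ht(\beta).$$
This leaves only finitely many $w$.

\smallskip\noindent\emph{Property (U5).}
We may take $K=U_{(r)}$ and $g=w$ of minimal length in $W_Jw$. Then $w^{-1}\alpha_s>0$ for $s\in J$, so $\Ht(w^{-1}\alpha)\ge\Ht(\alpha)$ for positive $\alpha\in\Delta_J$. Hence $(wKw^{-1}\cap P_J)U_J$ contains $U_{(r)}$.

\subsection{Right-angled buildings}
Now let $G$ be as in (RA), and let $U_R=\Fix(R)$ be the pointwise stabilizer of $R$. Then $U_\emptyset=B$, so (U1) holds. We use the following facts from \cite{Ca}.

The action of $G$ is strongly transitive. Every type-preserving automorphism of a residue extends to $X$. A permutation of a panel $\sigma$ extends to an element of $G$ which fixes every chamber whose projection to $\sigma$ is fixed \cite[Propositions 4.1, 4.2]{Ca}. Two panels are parallel if and only if they have the same type $t$ and lie in one residue of type $\{t\}\cup t^\perp$. If two chambers of a panel have different projections to $\sigma$, that panel is parallel to $\sigma$.

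A set of chambers $Y'$ is \emph{gated} if every chamber $y$ has a projection $\pr_{Y'}y\in Y'$ such that each chamber of $Y'$ is joined to $y$ by a minimal gallery through $\pr_{Y'}y$. Residues are gated. A gated set is convex, and it contains every panel which it meets in two chambers.

\begin{Lem}\label{fact}
Let $Y,Y'$ be nonempty sets of chambers with $Y'$ gated. Then $\Fix(\pr_{Y'}Y)\subset\Fix(Y)\Fix(Y')$.
\end{Lem}

\begin{proof}
Put $Y_0=\pr_{Y'}Y$. List the chambers $c_0,c_1,\dots$ of $Y'$ by nondecreasing distance from a chamber $c_0\in Y_0$. Suppose that $g$ fixes $Y_0$ and $c_0,\dots,c_{n-1}$. The chamber $c_n$ shares a panel $\sigma\subset Y'$ with an earlier chamber, so $g\sigma=\sigma$. Let $h$ be the extension of $g^{-1}|_\sigma$ described above. It fixes every chamber fixed by $g$. It also fixes each $y\in Y$, because $\pr_\sigma y=\pr_\sigma\pr_{Y'}y$ is fixed by $g$. So $h\in\Fix(Y)$, and $hg$ fixes $Y_0$ and $c_0,\dots,c_n$. We conclude by induction and compactness of $\Fix(Y)$.
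\end{proof}

\noindent\emph{Properties (U2) and (U5).}
For a residue $R$ the lemma gives
$$(\Fix(Y)\cap P_R)U_R=\Fix(\pr_RY).$$
Taking $Y=Q$ gives (U2). Taking for $Y$ a ball of radius $r$ gives (U5), since $\pr_RY$ lies in a ball of radius $r$ in $R$.

\smallskip\noindent\emph{Property (U3).}
By Lemma \ref{chain}(a), $Z$ is the product of $R$ and a panel $\sigma$. The groups $U_R/U_Z$ and $U_{R'}/U_Z$ are the stabilizers of two points in the symmetric group of $\sigma$. Only the trivial and the standard irreducible representations have vectors fixed by a point stabilizer. In each of them the fixed space is a line, and the lines for two points are not orthogonal.

\smallskip\noindent\emph{Property (U4).}
The group $KU_J$ contains $\Fix(Y)$ for some ball $Y$ in $R_J$, with center $c$ say. The panels crossed by a minimal gallery from $c$ to $gc$ are pairwise non-parallel. If the gallery is long enough, one of them, $\sigma$, is parallel to no panel meeting $Y\cup gY$. Then $\pr_\sigma$ is constant on $Y$ and on $gY$, with different values. Let $c'$ be its value on $gY$, and let $t$ be the type of $\sigma$. Put
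$$Y'=\{x\in R_J:\pr_\sigma x=c'\},$$
and let $R\subset Y'$ be the residue of type $J\cap t^\perp$ containing $c'$.

A gallery in $R_J$ can enter $Y'$ only by crossing a panel parallel to $\sigma$, and it then arrives at a chamber of $R$. Since $R$ and $R_J$ are gated, so is $Y'$, and $\pr_{Y'}Y\subset R$. Lemma \ref{fact} gives
$$U_R\subset\Fix(Y)\Fix(Y')\subset\Fix(Y)\Fix(gY)\subset K\cdot gKg^{-1}\cdot U_J.$$
Finally $R\neq R_J$, because $t\in J\setminus t^\perp$.

\begin{thebibliography}{DDJMO}

\bibitem[AB]{AB} P. Abramenko, K. Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem[Au]{Au} A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2179--2189; erratum, \textbf{348} (1996), 4687--4690.

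\bibitem[BBK]{BBK} J. Bernstein, R. Bezrukavnikov, D. Kazhdan, \emph{Deligne--Lusztig duality and wonderful compactification}, Selecta Math. \textbf{24} (2018), 7--20.

\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.

\bibitem[BM]{BM} M. Bestvina, G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{Homological properties of representations of $p$-adic groups related to geometry of the group at infinity}, Ph.D. thesis, arXiv:math/0406223.

\bibitem[Ca]{Ca} P.-E. Caprace, \emph{Automorphism groups of right-angled buildings: simplicity and local splittings}, Fund. Math. \textbf{224} (2014), 17--51.

\bibitem[Da1]{Da1} M. Davis, \emph{The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. \textbf{91} (1998), 297--314.

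\bibitem[Da2]{Da2} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DDJMO]{DDJMO} M. Davis, J. Dymara, T. Januszkiewicz, J. Meier, B. Okun, \emph{Compactly supported cohomology of buildings}, Comment. Math. Helv. \textbf{85} (2010), 551--582.

\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Duality for representations of a reductive group over a finite field}, J. Algebra \textbf{74} (1982), 284--291.

\bibitem[De]{De} V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem[Fa]{Fa} F. T. Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. \textbf{50} (1975), 187--195.

\bibitem[HL]{HL} R. Howlett, G. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.

\bibitem[HR]{HR} K. Hristova, D. Rumynin, \emph{Kac--Moody groups and cosheaves on Davis building}, arXiv:1704.07880.

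\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kat]{Kato} S. Kato, \emph{Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. \textbf{119} (1993), 941--946.

\bibitem[Ma]{Ma} T. Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Mathematical Society, 2018.

\bibitem[OS]{OS} R. Ollivier, P. Schneider, \emph{Pro-$p$ Iwahori--Hecke algebras are Gorenstein}, arXiv:1207.3769.

\bibitem[Ol]{Ol} G. Ol'shanskii, \emph{Classification of irreducible representations of groups of automorphisms of Bruhat--Tits trees}, Funct. Anal. Appl. \textbf{11} (1977), 26--34.

\bibitem[Ro]{Ro} G. Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France \textbf{144} (2016), 613--692.

\bibitem[SS]{SS} P. Schneider, U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997), 97--191.

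\bibitem[Se]{Se} L. Semal, \emph{Unitary representations of totally disconnected locally compact groups satisfying Ol'shanskii's factorization}, arXiv:2106.05730.

\end{thebibliography}
\end{document}
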